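\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\imm}{\looparrowright}

\begin{document}
\def\thesection{\S\arabic{section}}

\title{Prim maps, codimension two immersions\\ and stable homotopy groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the unoriented cobordism classes containing a manifold that immerses into Euclidean space with codimension two, or equivalently, that has a prim Morin map of codimension one. A non-bounding $n$-manifold of this kind exists exactly when $n=2^j-2$ or $n\in\{4,8,12,16,20,28,60,124\}$. It follows that a prim map $M^{2r}\to\R^{2r+1}$ can have an odd number of $\Sigma^{1_r}$-points exactly when there is a framed $(2r+2)$-manifold of Kervaire invariant one. For every even $n$ we also find, up to a factor of two, the least codimension in which a non-bounding $n$-manifold immerses.
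\end{abstract}

\section{Introduction}

A generic projection of an immersion $M^n\imm\R^{n+2}$ to a hyperplane has only Morin singularities $\Sigma^{1_r}$: Whitney umbrellas for $r=1$, cusps for $r=2$, and so on. The maps $M^n\to\R^{n+1}$ obtained in this way are called \emph{prim}. Nagy, Sz\H{u}cs and Terpai \cite{NST} studied the cobordism groups of cooriented prim fold and cusp maps. They showed that the differentials computing these groups are multiplications by elements of the stable homotopy groups of spheres. Their second differential is read off from a count of singular points: the least positive algebraic number of cusps of a cooriented prim map $M^4\to\R^5$ is $6$. Their computation of the cusp cobordism groups leaves out the prime $2$.

Here we work at the prime $2$, allow all Morin singularities, and drop the coorientation. We ask which manifolds have prim maps, up to cobordism, and when the most complicated singularity can occur an odd number of times.

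The first question is the codimension two case of the problem of immersions up to cobordism, studied by Liulevicius \cite{Liu}. In codimension one the only non-zero classes are those of the point, $\RP^2$ and $\RP^6$ (R.~L.~W.~Brown \cite{RB}). In codimension two Stong \cite{St}, improving results of Kikuchi, showed that the Stiefel--Whitney numbers leave a two-parameter family of candidates. Products of hypersurfaces realize six of them. We decide all the others; to our knowledge this has not been done before. One infinite family is realized, and only finitely many classes besides it.

The infinite family comes from Mahowald's construction of the elements $\eta_j$ \cite{Mah}. Dual Brown--Gitler spectra were used for this construction by Hunter and Kuhn \cite{HK}, and we claim no novelty for the homotopy classes themselves. The passage from Kervaire invariant one elements to immersions is due to Eccles \cite{Ec} and Snaith--Tornehave \cite{ST}; see \cite{CJM} for a related problem on oriented immersions. For the converse we use the change of framing formula, following Jones and Rees \cite{JR}. The remaining candidates are excluded by a computation in $BP_*(\RP^\infty\wedge\RP^\infty)$. Minami \cite{Mi} used $BP$-theory in a similar way to show that most Kervaire classes do not factor through the double transfer. Finally, the classes occurring below are closely related to the filtration one classes in the Adams spectral sequence of $\RP^\infty$, which was studied by Cohen, Lin and Mahowald \cite{CLM}. Our proofs do not use that spectral sequence.

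\section{Notation and formulation of the results}\label{sec:results}

Manifolds are closed and smooth, and cobordism is unoriented. Homology and cohomology have $\Z_2$ coefficients, and stable maps are localized at $2$. For integers $1\le a\le b$ we put
\[
A=2^a-1,\qquad B=2^b-1,\qquad V_{a,b}=\RP^{2^a-2}\times\RP^{2^b-2}.
\]
The manifold $V_{a,b}$ does not bound, and its dimension $2^a+2^b-4$ determines the pair $(a,b)$.

\begin{theorem}\label{th:main}
For a non-bounding manifold $M^n$ the following are equivalent:
\begin{enumerate}[a)]
\item $M$ is cobordant to a manifold that immerses into $\R^{n+2}$;
\item $M$ is cobordant to a manifold that has a prim map into $\R^{n+1}$;
\item $M$ is cobordant to $V_{a,b}$, where
\[
a=1,\qquad\text{or}\qquad b\le4,\qquad\text{or}\qquad a=b\le6.
\]
\end{enumerate}
\end{theorem}

\begin{rema}
The table shows the dimensions of the classes that occur. A dash marks a class that is allowed by the Stiefel--Whitney numbers but does not occur. The first of these is $\RP^2\times\RP^{30}$.
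\begin{center}
\begin{tabular}{c||c|c|c|c|c|c|c}
 &$b=1$&2&3&4&5&6&$b\ge7$\\ \hline\hline
$a=1$&0&2&6&14&30&62&$2^b-2$\\
2&&4&8&16&--&--&--\\
3&&&12&20&--&--&--\\
4&&&&28&--&--&--\\
5&&&&&60&--&--\\
6&&&&&&124&--\\
$a\ge7$&&&&&&&--
\end{tabular}
\end{center}
\end{rema}

\begin{theorem}\label{th:count}
For $r\ge1$ the following are equivalent:
\begin{enumerate}[a)]
\item some prim map $M^{2r}\to\R^{2r+1}$ has an odd number of $\Sigma^{1_r}$-points;
\item $r$ is even, and some self-transverse immersion $M^{2r}\imm\R^{2r+2}$ has an odd number of $(r+1)$-tuple points;
\item there is a framed $(2r+2)$-manifold of Kervaire invariant one;
\item $r\in\{2,6,14,30,62\}$.
\end{enumerate}
\end{theorem}

The last result concerns all codimensions. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$, and put
\[
\ell(n)=\min\{k:\alpha(n+2k)\le k\}.
\]
For $n\ge2$, $n\ne3$, let $k(n)$ be the least $k$ such that some non-bounding $n$-manifold immerses into $\R^{n+k}$.

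\begin{theorem}\label{th:codim}
If $n$ is even, then
\[
\ell(n)\le k(n)\le2\ell(n)\le2\log_2n,
\]
and some $n$-manifold of odd Euler characteristic immerses into $\R^{n+2\ell(n)}$. If $n\ge5$ is odd, then $\ell(n)\le k(n)\le2\ell(n)+8$.
\end{theorem}

\begin{rema}
Both bounds are attained: $\ell(6)=\ell(14)=1$, while $k(6)=1$ and $k(14)=2$. The lower bound is a direct consequence of a theorem of Janfada and Wood \cite{JW}; our contribution is the upper bound. We do not determine $k(n)$ exactly, and we do not treat Morin maps that are not prim.
\end{rema}

\section{The classifying space and characteristic numbers}\label{sec:class}

Write $P=\RP^\infty=MO(1)$ and $H^*(P)=\Z_2[t]$. We identify $H^*(BO(2))$ with the symmetric polynomials in $x,y$, and $\wt H^*(MO(2))$ with the ideal generated by $xy$. The Whitney sum gives a map $P\wedge P\to MO(2)$, which induces the inclusion of this ideal into $xy\,\Z_2[x,y]$. For $\gamma\in\pi^s_d(Z)$ and $w\in H^d(Z)$, we write $\langle w,\gamma\rangle$ for the value of $w$ on the Hurewicz image of $\gamma$. This value is zero if $w$ is the image of a Steenrod operation of positive degree.

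\begin{fact}[\cite{We}]\label{f:wells}
The cobordism group of immersions $M^n\imm\R^{n+2}$ is $\pi^s_{n+2}(MO(2))$. If $\delta$ is the class of an immersion and $F$ is a symmetric polynomial, then $\langle xyF,\delta\rangle$ is the normal Stiefel--Whitney number of $M$ defined by $F$.
\end{fact}

\begin{fact}[{\cite[Proposition $3'$]{St}}]\label{f:stong}
If $M^n$ immerses into $\R^{n+2}$ and does not bound, then $M$ is cobordant to some $V_{a,b}$.
\end{fact}

We call $(a,b)$ \emph{realizable} if some manifold cobordant to $V_{a,b}$ immerses with codimension two. The total normal class of $\RP^{2^a-2}$ is $1+t$. Hence the class $\delta$ of such an immersion satisfies
\begin{equation}\label{eq:numbers}
\langle F,\delta\rangle=\text{the coefficient of $x^Ay^B$ in $F$},\qquad F\in\wt H^*(MO(2)).
\end{equation}
Conversely, by Facts \ref{f:wells} and \ref{f:stong}, the pair $(a,b)$ is realizable as soon as some element of $\pi^s_{A+B}(MO(2))$ has non-zero Hurewicz image.

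The space $MO(2)$ is the cofibre of $BO(1)\to BO(2)$, and the determinant is a left inverse of this map. Therefore every $\delta\in\pi^s_*(MO(2))$ lifts to $\pi^s_*(BO(2))$.

\section{Prim maps arising from stable homotopy groups of spheres}\label{sec:exist}

\subsection*{Stable maps into $\RP^\infty$}

Let $Z$ be a connected complex and $\xi$ a stable vector bundle over its suspension $SZ$. The Thom spectrum of $\xi$ is the mapping cone of a stable map $J(\xi):Z\to S^0$. Let $\wt w_k(\xi)\in H^k(Z)$ be the desuspension of $w_{k+1}(\xi)$.

A vector bundle $\omega$ over $Z$ defines the bundle $\xi_\omega=(\mu-1)\otimes(\omega-\operatorname{rank}\omega)$ over $SZ$, where $\mu$ is the M\"obius bundle over $S^1$. If $\omega$ has Stiefel--Whitney roots $x_i$, then the Whitney formula gives
\begin{equation}\label{eq:powersum}
\wt w_k(\xi_\omega)=\sum\nolimits_i x_i^k\qquad(k\ge1).
\end{equation}
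For the tautological line bundle $L$ over $P$ put $\lambda=J(\xi_L):P\to S^0$.

\begin{fact}[Kahn--Priddy \cite{KP}]\label{f:kp}
At the prime $2$ the map $\Omega^\infty S^\infty P\to\Omega^\infty_0S^\infty$ induced by $\lambda$ has a homotopy section. In particular, every stable map from a connected complex to $S^0$ factors through $\lambda$.
\end{fact}

\begin{lemma}\label{l:lift}
For every $\xi$ over $SZ$ there is a stable map $f:Z\to P$ such that $f^*t^k=\wt w_k(\xi)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Write $J(\xi)=\lambda\circ f$. This gives a map from the cone of $J(\xi)$ to the cone of $\lambda$ which is the identity on the bottom cell and $Sf$ on the quotient by it. Apply $\Sq^{k+1}$ to the bottom classes. The results are the suspensions of $\wt w_k(\xi)$ and $t^k$ respectively.
\end{proof}

Let $\iota_s$ be the bottom class of $H_*(\Omega^pS^{p+s})$, and $Q_1$ the Araki--Kudo operation from $H_i$ to $H_{2i+1}$.

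\begin{lemma}\label{l:loops}
Let $s\in\{1,7\}$ and $p\ge2$. There is a stable map $f:\Omega^pS^{p+s}\to P$ such that $f^*t^{2^i(s+1)-1}$ is non-zero on $Q_1^i\iota_s$ for every $i\ge0$.
\end{lemma}

\begin{proof}
The Hopf bundle over $S^{s+1}$ has $w_{s+1}\ne0$. Since $BO$ is an infinite loop space, its classifying map extends to a loop map $\Omega^{p-1}S^{p+s}\to BO$. The pullback of $w_{2^i(s+1)}$ is non-zero on the Pontryagin power $\iota_{s+1}^{2^i}$, by the Whitney formula for the sum of the Hopf bundles over $(S^{s+1})^{2^i}$. This power is the homology suspension of $Q_1^i\iota_s$. Apply Lemma \ref{l:lift} to the bundle induced by the evaluation map $S\Omega^pS^{p+s}\to\Omega^{p-1}S^{p+s}$.
\end{proof}

\subsection*{The constructions for $a<b$}

\begin{claim}\label{c:scheme}
Let $a<b$. Suppose that $E$ is a spectrum with $H^A(E)=0$, and that there are stable maps $f:E\to P$ and $\rho:S^{A+B}\to E\wedge P$ with $\langle f^*t^B\otimes t^A,\rho\rangle=1$. Then $(a,b)$ is realizable.
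\end{claim}

\begin{proof}
Compose $(f\wedge1)\circ\rho$ with $P\wedge P\to MO(2)$. Since $f^*t^A=0$, the class $x^By^A+x^Ay^B$ has the value $1$ on the result.
\end{proof}

We take for $E$ summands of the Snaith splitting of $\Omega^pS^{p+s}$ \cite{Sn}, and for $f$ the restriction of the map in Lemma \ref{l:loops}. The $i$th summand carries the homology classes of weight $i$, where $\iota_s$ has weight $1$ and $Q_1$ doubles the weight.

\medskip
{\bf Example 1: the pairs $(1,b)$, $b\ge2$.} Put $i=2^{b-1}$ and let $E$ be the $i$th summand of $\Omega^2S^3$. Its bottom class $U$ has degree $i$. Recall that
\[
H_*(\Omega^2S^3)=\Z_2[\iota_1,Q_1\iota_1,Q_1^2\iota_1,\dots].
\]
The only non-zero class of degree $B=2i-1$ and weight at most $i$ is $Q_1^{b-1}\iota_1$. Hence $H^B(E)\cong\Z_2$, and this group is generated by $f^*t^B$.

By \cite{BP}, the spectrum $E$ is the $i$-fold suspension of the Brown--Gitler spectrum $B(i/2)$. By \cite{BG}, the map $B(k)_q(Z)\to H_q(Z)$ is onto for every complex $Z$ and every $q\le2k+1$. Taking $Z=P$ and $q=i$, we obtain $\rho:S^{2i}\to E\wedge P$ with $\langle U\otimes t^i,\rho\rangle=1$.

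Let $\chi$ be the conjugation of the Steenrod algebra. We have $t^i=\chi(\Sq^{i-1})t$, and $\rho$ annihilates the images of Steenrod operations. Therefore
\[
\langle\Sq^{i-1}U\otimes t,\rho\rangle=\langle U\otimes\chi(\Sq^{i-1})t,\rho\rangle=1.
\]
In particular $\Sq^{i-1}U\ne0$, so $\Sq^{i-1}U=f^*t^B$. By Claim \ref{c:scheme}, the pair $(1,b)$ is realizable.

\medskip
{\bf Example 2: the pairs $(2,4)$ and $(3,4)$.} Let $A=3$ or $7$, and let $E$ be the second summand of $\Omega^{A+1}S^{A+8}$. It is the Thom space of $7L\oplus\R^7$ over $\RP^A$, and it has one cell in each of the dimensions $14,\dots,14+A$. Its $15$-dimensional homology class is $Q_1\iota_7$. Thus $f^*t^{15}\ne0$.

The tangent bundle of $\RP^A$ is stably $(A+1)L-1$. By Atiyah duality, the dual of $E$ is the Thom spectrum of $-(A+8)L-6$. Both $(A+1)L$ and $8L$ are trivial over $\RP^A$, so this virtual bundle equals $L-(A+15)$. The Thom space of $L$ over $\RP^A$ is $\RP^{A+1}$. We get a duality map
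\[
\rho:S^{A+15}\to E\wedge\RP^{A+1},
\]
which pairs $H^{15}(E)\cong\Z_2$ non-trivially with $H^A(\RP^{A+1})$. Compose it with the inclusion into $E\wedge P$. By Claim \ref{c:scheme}, both pairs are realizable.

\subsection*{The pairs $(a,a)$ and the Kervaire invariant}

Let $Z$ be connected, $\gamma\in\pi^s_{2A}(Z)$ and $w\in H^A(Z)$. Denote by $q_\gamma(w)$ the image of $\gamma$ under
\[
w_*:\pi^s_{2A}(Z)\to\pi^s_{2A}(K(\Z_2,A))\cong\Z_2.
\]
When $\gamma$ is the fundamental class of a connected framed manifold $(M^{2A},\Phi)$, this is Brown's quadratic form $q_\Phi$. Its Arf invariant is the Kervaire invariant $\kappa(M,\Phi)$.

\begin{fact}[\cite{Br}, see also \cite{JR}]\label{f:framing}
Let $\xi$ be a bundle over $SM$, and let $\Phi^\xi$ be the framing $\Phi$ twisted by the clutching function of $\xi$. Then
\[
\kappa(M,\Phi^\xi)-\kappa(M,\Phi)=q_\Phi(\wt w_A(\xi)).
\]
\end{fact}

This formula is usually stated with the Wu class of degree $A+1=2^a$. That class equals $w_{A+1}$ modulo products, and products vanish in a suspension.

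Let $D_2Z=S^\infty_+\wedge_{\Z_2}(Z\wedge Z)$. Denote by $\St(w)\in H^{2A}(D_2Z)$ the external Steenrod square, and by $j_2:\pi^s_*(Z)\to\pi^s_*(D_2Z)$ the stable James--Hopf invariant. The following formulas are of a standard kind (compare \cite{Jo}); we derive them in Appendix 2.

\begin{lemma}\label{l:q}
Let $a\ge2$.
\begin{enumerate}[a)]
\item $q_\gamma(w)=\langle\St(w),j_2\gamma\rangle$.
\item $q_\gamma(\Sq^1\beta)=\langle\beta\,\Sq^2\beta,\gamma\rangle$ for every $\beta\in H^{A-1}(Z)$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{p:kervaire}
Let $a\ge2$. The pair $(a,a)$ is realizable if and only if there is a framed manifold of dimension $2A=2^{a+1}-2$ with Kervaire invariant one.
\end{prop}

\begin{proof}
Suppose that such a framed manifold exists. By Fact \ref{f:kp}, some $\gamma\in\pi^s_{2A}(P)$ has $\kappa(\lambda\gamma)=1$. Represent $\gamma$ by a connected framed manifold $(M,\Phi)$ with a line bundle $L$. Then $\lambda\gamma=[M,\Phi^{\xi_L}]-[M,\Phi]$, so $q_\gamma(t^A)=1$ by Fact \ref{f:framing} and \eqref{eq:powersum}.

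The space $D_2P=D_2MO(1)$ is the Thom space of a plane bundle with Thom class $\St(t)$. Its classifying map to $MO(2)$ pulls $(xy)^A$ back to $\St(t)^A=\St(t^A)$. By Lemma \ref{l:q}~a), the class $(xy)^A$ is non-zero on the image of $j_2\gamma$. Hence $(a,a)$ is realizable.

Conversely, suppose that $(a,a)$ is realizable, and lift the class of the immersion to $\gamma\in\pi^s_{2A}(BO(2))$. Represent $\gamma$ by a connected framed manifold $(M,\Phi)$ with a plane bundle $\omega$. Consider the symmetric polynomial
\[
\beta=\sum_{k\ \mathrm{odd},\ 1\le k\le A-2}x^ky^{A-1-k}.
\]
All the binomial coefficients $\binom Ai$ are odd, so
\[
\Sq^1\beta=\sum_{i=1}^{A-1}x^iy^{A-i}=x^A+y^A+(x+y)^A.
\]
By \eqref{eq:powersum}, this class pulls back to $\wt w_A(\xi)$ for $\xi=\xi_{\omega\oplus\det\omega}$.

We compute the coefficient of $x^Ay^A$ in $\beta\,\Sq^2\beta$. All exponents in $\beta$ are odd, so only the monomials of $\Sq^2\beta$ with even exponents contribute. These are the monomials $x^{k+1}y^{A-k}$, one for each $k$. Each contributes once, being multiplied by $x^{A-1-k}y^k$. Their number is $2^{a-1}-1$, which is odd.

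Now \eqref{eq:numbers} and Lemma \ref{l:q}~b) give $q_\Phi(\wt w_A(\xi))=1$. By Fact \ref{f:framing}, one of the framings $\Phi$ and $\Phi^\xi$ has Kervaire invariant one.
\end{proof}

\section{The obstruction}\label{sec:obstr}

The aim of this section is the following statement.

\begin{prop}\label{p:no}
If $2\le a<b$ and $b\ge5$, then $(a,b)$ is not realizable.
\end{prop}

We show that an immersion would provide a solution of a certain system of linear equations over $\Z_2$. The system is shown to be inconsistent in Appendix 1.

\subsection*{The system of equations}

Let $X,Y,T$ be variables of degree $1$. Let $\Sq=\sum\Sq^i$ be the ring endomorphism of $\Z_2[X,Y,T]$ that sends each variable $v$ to $v+v^2$. Its inverse $\chi(\Sq)$ sends $v$ to
\[
\psi(v)=v+v^2+v^4+v^8+\cdots.
\]
Call a polynomial \emph{additive} if it has the form $f=\sum_{i\ge0}f_i(X,Y)\,T^{2^i}$, and put
\[
\mathcal W=\{f\text{ additive}:\ f(X,Y,X)=f(X,Y,Y)=0\}.
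\]
This space is closed under the $\Sq^i$ and under multiplication by $\Z_2[X,Y]$.

For $F\in\Z_2[X,Y]$ let $\varphi_{p,q}(F)$ be the coefficient of $X^{p-1}Y^{q-1}$ plus the coefficient of $X^{q-1}Y^{p-1}$. In particular $\varphi_{p,p}=0$. Put $m=2^{a-1}$ and $l=2^{b-1}$, and for $i>0$ define
\[
\varepsilon_i(f)=\begin{cases}
\varphi_{m,\,l/2}(f_0)&\text{if }i=l/2,\\
\varphi_{m/2,\,l}(f_0)&\text{if }i=m/2,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{l:system}
If $2\le a<b$ and $(a,b)$ is realizable, then there is a linear map $c:\mathcal W\to\Z_2$ such that
\begin{equation}\label{eq:system}
c(\Sq^if)=\varepsilon_i(f)\qquad\text{for all $f\in\mathcal W$ and $i>0$.}
\end{equation}
\end{lemma}

\begin{lemma}\label{l:inconsistent}
If $2\le a<b$ and $b\ge5$, then \eqref{eq:system} has no solution.
\end{lemma}

These two lemmas imply Proposition \ref{p:no}. The rest of the section proves the first one.

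\subsection*{Splitting the normal bundle}

\begin{claim}\label{c:transfer}
If $a<b$ and $(a,b)$ is realizable, then some $z\in\pi^s_{A+B}(P\wedge P)$ has the Hurewicz image $e_A\otimes e_B+e_B\otimes e_A$. Here $e_i$ is the generator of $H_i(P)$.
\end{claim}

\begin{proof}
The map $\pi:P\times P\to BO(2)$ is the projectivization of the universal plane bundle. The Euler class of its vertical tangent bundle is $x+y$. So its Becker--Gottlieb transfer \cite{BeG} acts in cohomology by
\[
F\mapsto\pi_!\big((x+y)F\big)=F(x,y)+F(y,x).
\]
Lift the class of the immersion to $BO(2)$, apply the transfer, and project to $P\wedge P$. The claim follows from \eqref{eq:numbers}.
\end{proof}

\subsection*{The $BP$-homology of $P\wedge P$}

For the standard properties of $BP$ we refer to \cite{Ra}. Let $v_0=2,v_1,v_2,\dots$ be the Araki generators, and let $I\subset BP_*$ be the ideal that they generate. The $v_i$ form a basis of $I/I^2$, and the $2$-series of the formal group law satisfies
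\begin{equation}\label{eq:2series}
[2](X)\equiv\sum\nolimits_iv_iX^{2^i}\pmod{I^2}.
\end{equation}
Put $\langle2\rangle(X)=[2](X)/X$. From now on $X$ and $Y$ also denote the Euler classes of the Hopf bundles over the two factors of $\CP^\infty\times\CP^\infty$. The $BP_*$-module $\mathcal M=BP_*(\CP^\infty\times\CP^\infty)$ is free, and $\mathcal M/I\mathcal M$ is the mod $2$ homology, dual to $\Z_2[X,Y]$. Let
\[
\mathcal K=\langle2\rangle(X)\cap\mathcal M+\langle2\rangle(Y)\cap\mathcal M\ \subset\ I\mathcal M.
\]

The circle bundle $P\to\CP^\infty$ has a stable transfer map $S(\CP^\infty_+)\to P$. In mod $2$ homology it sends $[\CP^i]$ to $e_{2i+1}$. By the Gysin sequence it is onto in reduced $BP$-homology, with kernel $\langle2\rangle(X)\cap BP_*(\CP^\infty)$. In Landweber's K\"unneth sequence \cite{La} for $P\wedge P$ the Tor term lies in odd degrees. This gives the following.

\begin{fact}\label{f:kunneth}
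For $d$ even, the smash square of the transfer induces an isomorphism $(\mathcal M/\mathcal K)_{d-2}\cong\wt{BP}_d(P\wedge P)$. It commutes with stable operations.
\end{fact}

Let $\zeta_p\in BP_{2p-2}(\CP^\infty)$ be the class of $\CP^{p-1}$, and put
\[
\zeta=\zeta_m\times\zeta_l+\zeta_l\times\zeta_m\in\mathcal M.
\]
Choose a preimage in $\mathcal M$ of the $BP$-Hurewicz image of the element $z$ of Claim \ref{c:transfer}. The transfer is injective in mod $2$ homology, and $A=2m-1$, $B=2l-1$. Hence this preimage has the form
\[
\zeta+\theta,\qquad\theta\in I\mathcal M.
\]

\subsection*{The operations}

Quillen's total operation $BP\to BP[t_1,t_2,\dots]$ is multiplicative. Modulo $I$ it sends $X$ to $X+\tau_1X^2+\tau_2X^4+\cdots$, where the $\tau_i$ are polynomial generators of $\Z_2[t_1,t_2,\dots]$. Substituting suitable integers for the $t_i$, we obtain a multiplicative operation $R=\sum_{i\ge0}r_i$, with $r_i\in BP^{2i}(BP)$ and $r_0=1$, such that
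\[
R(X)=X\,u(X),\qquad X\,u(X)\equiv\psi(X)\pmod I.
\]
It preserves the ideal $I$. For $i>0$ the operation $r_i$ annihilates spherical classes, so
\begin{equation}\label{eq:primitive}
r_i\zeta+r_i\theta\in\mathcal K\qquad(i>0).
\end{equation}

\begin{claim}\label{c:zeta}
Modulo $I^2\mathcal M$ we have
\[
R\zeta\equiv\zeta+2\big(\zeta_m\times\zeta_{l/2}+\zeta_{l/2}\times\zeta_m\big)+2\big(\zeta_{m/2}\times\zeta_l+\zeta_l\times\zeta_{m/2}\big).
\]
\end{claim}

\begin{proof}
Let $p\ge2$ be a power of two. The stable normal bundle of $\CP^{p-1}$ is $-p$ times the Hopf bundle, so $R\zeta_p=u(X)^{-p}\cap\zeta_p$. Since $p\in I$, the class of $u^p$ modulo $I^2$ depends only on the class of $u$ modulo $I$. Moreover $u^{p/2}\equiv1+X^{p/2}$ modulo $(I,X^p)$. Squaring, we find
\[
u^{\pm p}\equiv1+2X^{p/2}\pmod{(I^2,X^p)}.
\]
Since $X^p\cap\zeta_p=0$ and $X^{p/2}\cap\zeta_p=\zeta_{p/2}$, we get $R\zeta_p\equiv\zeta_p+2\zeta_{p/2}$. The claim follows because $R$ is multiplicative.
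\end{proof}

As $\mathcal M$ is free, $I\mathcal M/I^2\mathcal M=(I/I^2)\otimes(\mathcal M/I\mathcal M)$. So we can pair additive polynomials with elements of $I\mathcal M$ by the formula
\[
\Big\langle\sum\nolimits_if_iT^{2^i},\ \sum\nolimits_iv_ih_i\Big\rangle=\sum\nolimits_i\langle f_i,\ h_i\bmod I\rangle\in\Z_2\qquad(h_i\in\mathcal M).
\]

\begin{claim}\label{c:pairing}
\begin{enumerate}[a)]
\item $\langle f,\mathcal K\rangle=0$ for every $f\in\mathcal W$.
\item $\langle f,r_ih\rangle=\langle\Sq^if,h\rangle$ for every additive $f$ and every $h\in I\mathcal M$.
\end{enumerate}
\end{claim}

\begin{proof}
a) By \eqref{eq:2series}, for $h\in\mathcal M$ we have
\[
\big\langle f,\langle2\rangle(X)\cap h\big\rangle=\Big\langle\sum\nolimits_if_iX^{2^i-1},\ h\bmod I\Big\rangle.
\]
The sum is $f(X,Y,X)/X=0$. The same argument applies to $Y$.

b) Regard $T$ as the Euler class of the Hopf bundle over a third copy of $\CP^\infty$. Then $[2](T)$ is the Euler class of its tensor square, and therefore
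\[
R([2](T))=[2](T)\cdot u([2](T))\equiv[2](T)\pmod{I^2}.
\]
By \eqref{eq:2series} this says that $\sum R(v_i)\psi(T)^{2^i}\equiv\sum v_iT^{2^i}$. Consider the pairing of polynomials in $T$ with $I/I^2$ for which the $T^{2^i}$ and the $v_i$ are dual bases. The last congruence means that this pairing does not change when we apply $\chi(\Sq)$ to the first argument and $R$ to the second.

The pairing of $\Z_2[X,Y]$ with $\mathcal M/I\mathcal M$ has the same property, because $R$ is multiplicative and acts on $\Z_2[X,Y]$ as $\chi(\Sq)$. Hence $\langle\chi(\Sq)f,Rh\rangle=\langle f,h\rangle$. Replace $f$ by $\Sq f$ and compare degrees.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:system}]
Put $c(f)=\langle f,\theta\rangle$, and let $i>0$. By Claim \ref{c:zeta} we have $r_i\zeta\in I\mathcal M$ and $\langle f,r_i\zeta\rangle=\varepsilon_i(f)$. For $f\in\mathcal W$, formula \eqref{eq:primitive} and Claim \ref{c:pairing} now give
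\[
c(\Sq^if)=\langle f,r_i\theta\rangle=\langle f,r_i\zeta\rangle=\varepsilon_i(f).\qedhere
\]
\end{proof}

\section{Computation of the realizable classes}

\begin{fact}\label{f:kervaire}
Framed manifolds of Kervaire invariant one exist exactly in the dimensions $2^{a+1}-2$ with $1\le a\le6$.
\end{fact}

Non-existence is due to Browder \cite{Bw} and to Hill, Hopkins and Ravenel \cite{HHR}. Existence is classical for $a\le3$. For $a=4,5,6$ it is proved in \cite{MT}, \cite{BJM} and \cite{LWX} respectively.

\begin{proof}[Proof of Theorem \ref{th:main}]
Statements a) and b) are equivalent by the definition of prim maps. By Fact \ref{f:stong} it remains to list the realizable pairs.

The point, $\RP^2$ and $\RP^6$ immerse with codimension one. Their products realize the pairs with $b\le3$. Example 1 realizes the pairs $(1,b)$ with $b\ge2$, and Example 2 realizes $(2,4)$ and $(3,4)$. By Proposition \ref{p:kervaire} and Fact \ref{f:kervaire}, the pair $(a,a)$ is realizable exactly for $a\le6$. All the remaining pairs satisfy $2\le a<b$ and $b\ge5$, and they are excluded by Proposition \ref{p:no}.
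\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
Let $\nu$ be the normal bundle of an immersion $M^{2r}\imm\R^{2r+2}$. For its generic projection, the closure of each stratum $\Sigma^{1_{j+1}}$ is the transverse zero set of a section of $\nu$ over the closure of $\Sigma^{1_j}$ (see \cite{Sz}). So the number of $\Sigma^{1_r}$-points is congruent to $w_2(\nu)^r[M]$ modulo $2$. If the immersion is self-transverse, then by Herbert's formula \cite{He} the same number is congruent to $r+1$ times the number of $(r+1)$-tuple points.

By Fact \ref{f:stong} and \eqref{eq:numbers}, the number $w_2(\nu)^r[M]$ is non-zero exactly when $M$ is cobordant to $V_{a,a}$ with $r+1=2^a-1$. In particular $r$ is then even, so a) and b) are equivalent. Their equivalence with c) and d) follows from Proposition \ref{p:kervaire} and Fact \ref{f:kervaire}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:codim}]
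Janfada and Wood \cite{JW} proved the following: if $\alpha(d+k)>k$, then every symmetric polynomial of degree $d$ in $k$ variables is a sum of positive Steenrod squares of symmetric polynomials. The same holds within the ideal $\wt H^*(MO(k))$. Indeed, Steenrod squares do not change the set of variables occurring in a monomial, so this ideal is a direct summand. A non-bounding $n$-manifold immersed into $\R^{n+k}$ gives a non-zero stably spherical class in $H_{n+k}(MO(k))$. Hence $\alpha(n+2k)\le k$, which is the lower bound.

Let $n$ be even. Then $\alpha(n+2k)\le k$ exactly when $n$ can be written as $\sum_{i=1}^k(2^{b_i}-2)$ with all $b_i\ge1$. Take $k=\ell(n)$. By Theorem \ref{th:main}, each $\RP^{2^{b_i}-2}$ is cobordant to a manifold that immerses with codimension two. The product of these manifolds has odd Euler characteristic and immerses with codimension $2\ell(n)$. Subtracting from a positive even number the largest possible $2^b-2$ at least halves it, so $\ell(n)\le\log_2n$.

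Let $n\ge5$ be odd, and put $k=\ell(n)$. Then $\alpha(n-5+2(k+2))=\alpha(n+2k)-1$, so $\ell(n-5)\le k+2$. Multiply the manifold just constructed in dimension $n-5$ (a point if $n=5$) by a non-bounding $5$-manifold. The latter immerses into $\R^9$ by Whitney's theorem. The product does not bound, and it immerses with codimension at most $2k+8$.
\end{proof}

\section*{Appendix 1: proof of Lemma \ref{l:inconsistent}}

Suppose that $c$ solves \eqref{eq:system}. We use three tools.

First, $\mathcal W$ contains the polynomial
\begin{align*}
\Delta&=T(T+X)(T+Y)(T+X+Y)\\
&=T^4+(X^2+XY+Y^2)T^2+(X^2Y+XY^2)T,
\end{align*}
for which $\Delta_0=X^2Y+XY^2$.

Second, we move Steenrod squares from one factor to the other, as in Wood \cite{Wo}. For $g\in\mathcal W$ and $h\in\Z_2[X,Y]$ we have $\Sq(g)\cdot h=\Sq\big(g\cdot\chi(\Sq)h\big)$. Taking homogeneous parts and applying $c$, we get
\begin{equation}\label{eq:trick}
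c(\Sq^ig\cdot h)=c\big(g\cdot\chi(\Sq^i)h\big)+\sum_{0<p\le i}\varepsilon_p\big(g\cdot\chi(\Sq^{i-p})h\big).
\end{equation}
Recall that $\Sq^ig=0$ for $i>\deg g$, and $\Sq^ig=g^2$ for $i=\deg g$.

Third, the coefficient of $Y^{q+i}$ in $\psi(Y)^q$ is $\binom{q+2i}{i}$. This follows from the residue formula and the equation $Y=\psi+\psi^2$. Thus
\begin{equation}\label{eq:chi}
\chi(\Sq^i)Y^q=\begin{cases}Y^{q+i}&\text{if $i$ and $q+i$ share no binary digit $1$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\medskip
{\bf Case $l\ge4m$.} Since $l\ge16$, we have $m+2<l/2$. Apply \eqref{eq:trick} with
\[
g=\Delta X^{m-2},\qquad h=Y^{l/2-3},\qquad i=l/2.
\]
The left side vanishes, since $\deg g=m+2<i$. The first term on the right vanishes by \eqref{eq:chi}, since $l-3$ contains the digit $l/2$.

We have $g_0=X^mY+X^{m-1}Y^2$. Neither exponent of $X$ equals $m/2-1$ or $l-1$, so the term with $p=m/2$ vanishes. The term with $p=l/2$ is
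\[
\varphi_{m,\,l/2}\big(X^mY^{l/2-2}+X^{m-1}Y^{l/2-1}\big)=1.
\]
Thus \eqref{eq:trick} reads $0=1$.

\medskip
{\bf Case $l=2m$.} Put $j=m/2$, so that $j\ge4$. Now $\varepsilon_{l/2}=0$, because $\varphi_{m,m}=0$. The only remaining term of the sum in \eqref{eq:trick} is $\varphi\big(g_0\cdot\chi(\Sq^{i-j})h\big)$, where $\varphi=\varphi_{j,4j}$. Let
\[
G=\Delta X^{j-4},\qquad\deg G=j,\qquad G_0=X^{j-2}Y+X^{j-3}Y^2.
\]
We apply \eqref{eq:trick} three times.

\begin{enumerate}[1)]
\item Take $g=G$, $h=XY^{4j-2}$ and $i=j$. The operation $\chi(\Sq)$ raises the exponent of $X$ by $0$ or by an odd number, and that of the square $Y^{4j-2}$ by even numbers only. So \eqref{eq:chi} gives $\chi(\Sq^j)h=XY^{5j-2}$. Also
\[
\varphi(G_0h)=\varphi\big(X^{j-1}Y^{4j-1}+X^{j-2}Y^{4j}\big)=1.
\]
Therefore
\[
c\big(G^2XY^{4j-2}\big)=c\big(GXY^{5j-2}\big)+1.
\]

\item Take $g=GX$, $h=Y^{3j-2}$ and $i=2j>\deg g$. By \eqref{eq:chi} we have $\chi(\Sq^{2j})h=Y^{5j-2}$ and $\chi(\Sq^j)h=0$. Therefore
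\[
c\big(GXY^{5j-2}\big)=0.
\]

\item Take $g=GY^{2j-1}$, $h=X$ and $i=3j-1=\deg g$. We have $\chi(\Sq^{3j-1})X=0$ and $\chi(\Sq^{2j-1})X=X^{2j}$. Also
\[
\varphi(g_0X^{2j})=\varphi\big(X^{3j-2}Y^{2j}+X^{3j-3}Y^{2j+1}\big)=0.
\]
Therefore
\[
c\big(G^2XY^{4j-2}\big)=0.
\]
\end{enumerate}
These three equations are inconsistent. \qed

\begin{rema}
The first case needs $m+2<l/2$, and the second needs $j\ge4$. For $2\le a<b$ these inequalities fail exactly at the pairs $(2,3)$, $(2,4)$ and $(3,4)$, which are realizable.
\end{rema}

\section*{Appendix 2: proof of Lemma \ref{l:q}}

a) Both sides are natural in $Z$, so we may take $Z=K=K(\Z_2,A)$ with $w$ the fundamental class. Since $A\ge3$, we have the stable EHP sequence \cite{Mg}
\[
0=\pi_{2A}(K)\to\pi^s_{2A}(K)\xrightarrow{\ j_2\ }\pi^s_{2A}(D_2K)\to\pi_{2A-1}(K)=0.
\]
The space $D_2K$ is $(2A-1)$-connected. Its first homotopy group is $\Z_2$, and it is detected by $\St(w)$. This proves a).

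b) Let $e\in H^1(B\Z_2)$ be the generator, and let $\tr:H^*(Z\wedge Z)\to H^*(D_2Z)$ be the transfer. For $\beta$ of degree $d$ the Steenrod squares act by (see \cite{Mg})
\[
\Sq\,\St(\beta)=\sum_i(1+e)^{d-i}\St(\Sq^i\beta)+\sum_{i<k}\tr(\Sq^i\beta\otimes\Sq^k\beta),
\]
and $e$ annihilates the image of the transfer. In our case $d=A-1\equiv2\pmod4$. Hence
\begin{align*}
\Sq^2\St(\beta)&=e^2\St(\beta)+\St(\Sq^1\beta)+\tr(\beta\otimes\Sq^2\beta),\\
\Sq^1\big(e\St(\beta)\big)&=e^2\St(\beta).
\end{align*}
The left sides vanish on $j_2\gamma$. So by a),
\[
q_\gamma(\Sq^1\beta)=\langle\tr(\beta\otimes\Sq^2\beta),j_2\gamma\rangle.
\]

It remains to identify the image of $j_2\gamma$ under the stable transfer $D_2Z\to Z\wedge Z$. In the configuration model of $\Omega^\infty S^\infty Z$, an ordered pair of points of a configuration consists either of two distinct points or of one point taken twice. Consequently this image and the image of $\gamma$ under the diagonal $Z\to Z\wedge Z$ add up to $\gamma\wedge\gamma$ composed with the diagonal of $S^{2A}$ (see \cite{Ku}). That composition is null-homotopic. Therefore
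\[
\langle\tr(\beta\otimes\Sq^2\beta),j_2\gamma\rangle=\langle\beta\,\Sq^2\beta,\gamma\rangle.
\]
This proves b). \qed

\end{document}
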